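\documentclass[10pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ob}{\overline{\beta}}
\newcommand{\oc}{\overline{c}}
\newcommand{\tb}{\overline{tb}}

\begin{document}
\title{On the torsion part of the transverse invariants from Bar-Natan homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we show that neither the vanishing of the Plamenevskaya invariant $[\psi]$, nor Collari's $c$-invariants, are determined by the self-linking number $sl$ and the Rasmussen invariant $s$. For each $n\geq 1$ we construct a transverse knot with $s=0$ and $sl=-2n-1$, for which $[\psi]$ has order two in integral Khovanov homology. The first of these knots is a closed $5$-braid. Their $c$-invariants are $0$ in characteristic $2$, and $1$ otherwise, so the formula $s-1=sl+2c$ fails over every field, and by an arbitrarily large amount. Finally, we prove that this formula holds, and that the homology classes of the $\beta$-invariants are non-effective, whenever $sl$ does not exceed the maximal Thurston--Bennequin number.
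\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivations and background}

Transverse links in the standard contact $\mathbb{R}^3$ correspond to braids, taken up to conjugation and positive stabilization (\cite{Bennequin, OS, Wrinkle}). They have two \emph{classical invariants}: the link type, and the self-linking number $sl(B)$, which is the writhe of the braid $B$ minus its number of strands. A transverse invariant is \emph{effective} if it is not determined by these two.

Plamenevskaya (\cite{Pla}) associated to $B$ a class $[\psi(B)]$ in the integral Khovanov homology of the closure $\widehat{B}$. Lipshitz, Ng and Sarkar (\cite{LNS}) refined this class to a pair of filtered invariants, and proved their invariance under negative flypes. Collari (\cite{Collari}) placed all these in a single family. Its main members are the \emph{$\beta$-invariants} $\beta(B)$ and $\ob(B)$, two cycles in Bar-Natan's complex which reduce to $\psi(B)$ when the deformation variable $U$ is set to zero. Given a field $\F$, the \emph{$c$-invariants} $c_\F(B)$ and $\oc_\F(B)$ are the exponents of the highest powers of $U$ dividing $[\beta(B)]$ and $[\ob(B)]$ in Bar-Natan homology over $\F[U]$. They are zero exactly when $[\psi(B)]\neq 0$ over $\F$. None of these invariants is known to be effective.

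Suppose that $\widehat{B}$ is a knot $\kappa$, with Rasmussen invariant $s(\kappa,\F)$, and set
\[ k_\F(B)=\frac{s(\kappa,\F)-1-sl(B)}{2}. \]
This number depends only on the classical invariants. It measures the divisibility of $[\beta(B)]$ \emph{modulo torsion} (see \cite{Sano, SanoSato}), and it bounds the $c$-invariants from above (\cite{Collari2}). The most direct way to prove that the $c$-invariants are non-effective would be to establish the formula
\begin{equation}\label{eq:formula}
s(\kappa,\F)-1=sl(B)+2c_\F(B),\qquad\text{that is}\qquad c_\F(B)=k_\F(B).
\end{equation}
Collari proved \eqref{eq:formula} under certain vanishing conditions on the Khovanov homology of $\kappa$. These cover all thin and pseudo-thin knots and, in characteristic different from $2$, all prime knots with at most $11$ crossings (\cite{Collari}).

A special case of \eqref{eq:formula} is the equivalence
\begin{equation}\label{eq:equivalence}
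[\psi(B)]\neq 0\quad\Longleftrightarrow\quad sl(B)=s(\kappa)-1 .
\end{equation}
The implication from right to left is due to Baldwin and Plamenevskaya (\cite{BP}). Grigsby, Licata and Wehrli (\cite{GLW}) asked whether the converse holds. Martin (\cite{Martin}) proved it for all $3$-braids, and recorded as open the question of whether $s$ and $sl$ always determine the vanishing of $[\psi]$. To the best of our knowledge, no counterexample to \eqref{eq:formula} or to \eqref{eq:equivalence} has appeared so far.

\subsection*{Statement of results}

Our main result shows that the $\beta$-invariants can have a torsion part which changes their divisibility.

\begin{theorem}\label{thm:main}
For each $n\geq 1$ there is a braid $B_n$ on $4n+1$ strands, whose closure is a knot $\kappa_n$, such that
\[ sl(B_n)=-2n-1,\qquad s(\kappa_n,\F)=0,\qquad k_\F(B_n)=n \]
for every field $\F$, and the following properties hold.
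\begin{enumerate}
\item The class $[\psi(B_n)]$ has order exactly $2$ in integral Khovanov homology. Its version in reduced Khovanov homology is non-zero over every field.
\item We have
\[ c_\F(B_n)=\oc_\F(B_n)=\begin{cases}0&\text{if } char(\F)=2,\\ 1&\text{if } char(\F)\neq 2.\end{cases}\]
\item The negative stabilization of $B_n$ has both $c$-invariants equal to $n+1$, over every field.
\end{enumerate}
One can take
\[ B_1=(\sigma_4\sigma_3\,\tau\,\sigma_3^{-1}\sigma_4^{-1})\,(\sigma_3\,\tau\,\sigma_3^{-1})\,\tau\,\sigma_1^2,\qquad\text{where}\quad \tau=\sigma_2\sigma_1^{-3}\sigma_2\sigma_1 .\]
\end{theorem}

The unknot, negatively stabilized $n$ times, has the same $s$ and $sl$ as $B_n$. However, its Plamenevskaya invariant vanishes and its $c$-invariants are equal to $n$. Thus, we obtain the following.

\begin{corollary}\label{cor:main}
Over every field the difference $k_\F-c_\F$ is unbounded, and the $c$-invariants are not determined by $s$ and $sl$. The equivalence \eqref{eq:equivalence} is false over $\Z$ and over each field of characteristic $2$. For the reduced Plamenevskaya invariant it is false over every field. In none of these cases do $s$ and $sl$ determine whether the invariant vanishes.
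\end{corollary}

The proof of Theorem \ref{thm:main} does not use a computer. It rests on two explicit chain maps attached to the tangle obtained by closing the third strand of $\sigma_2\sigma_1^{-3}\sigma_2$. The first map preserves the $\beta$-invariants only up to torsion, and forces $s$ to be large. The second takes values in a small complex which carries a multiplication, and it detects that torsion no matter how many copies of the tangle are stacked.

Our second result gives a geometric range in which this phenomenon cannot occur. In this range, the invariance of the $\beta$-invariants under transverse Markov moves (\cite{Collari}) extends, in homology, to arbitrary Markov moves. Denote by $\tb(L)$ the maximal Thurston--Bennequin number of the oriented link $L$.

\begin{theorem}\label{thm:tb}
Let $\F$ be a field, and let $B$ and $B'$ be braids representing $L$, with $sl(B)=sl(B')\leq\tb(L)$. Then, the map induced on Bar-Natan homology over $\F[U]$ by any sequence of Markov moves from $B$ to $B'$ sends $[\beta(B)]$ to $\pm[\beta(B')]$, and $[\ob(B)]$ to $\pm[\ob(B')]$. If $L$ is a knot, then $c_\F(B)=\oc_\F(B)=k_\F(B)$.
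\end{theorem}

For instance, the hypothesis holds for all transverse representatives of a knot with an orientable exact Lagrangian filling. Indeed, in this case $\tb=2g_4-1$ (\cite{Chantraine}), which bounds $sl$ by the slice-Bennequin inequality.

\begin{remark}
Two questions are not settled here. We do not decide whether $[\psi]$, or the $c$-invariants, are effective: the transverse knots compared above have different knot types. Moreover, the unreduced class $[\psi(B_n)]$ vanishes once $2$ is inverted, so \eqref{eq:equivalence} remains open for the unreduced invariant in characteristic different from $2$.
\end{remark}

\section{Bar-Natan homology and the $\beta$-invariants}

This section is divided into two subsections. In the first we fix our conventions, and state the results we need from the literature. In the second we describe a cycle which determines both $\beta$-invariants, and is multiplicative under connected sums.

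\subsection{Definitions}

We use the Frobenius algebra $A=\Z[U][X]/(X^2-UX)$ over $\Z[U]$, with
\[ \Delta(1)=X\otimes 1+1\otimes X-U\,1\otimes 1,\quad \Delta(X)=X\otimes X,\quad \epsilon(1)=0,\quad \epsilon(X)=1 .\]
The elements $x_\circ=X$ and $x_\bullet=X-U$ satisfy
\begin{equation}\label{eq:labels}
x_\circ x_\bullet=0,\quad x_\circ^2=Ux_\circ,\quad x_\bullet^2=-Ux_\bullet,\quad \Delta(x_\circ)=x_\circ\otimes x_\circ,\quad \Delta(x_\bullet)=x_\bullet\otimes x_\bullet .
\end{equation}
Throughout the paper we write
\[ G=2X-U,\qquad\text{so that}\qquad G^2=U^2,\quad Gx_\circ=Ux_\circ,\quad Gx_\bullet=-Ux_\bullet .\]

Given an oriented diagram $D$, denote by $C_{BN}(D)$ the bi-graded complex associated to $A$ (\cite{BN, Kh00, Kh06}), and by $H_{BN}(D)$ its homology. Multiplication by $U$ has quantum degree $-2$, and the Khovanov complex is $C_{Kh}(D)=C_{BN}(D)/U$. The homology of $C_{BN}(D)\otimes\F$ is denoted by $H_{BN}(D,\F[U])$.

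Let $sl(D)$ be the writhe of $D$ minus the number of its Seifert circles. Colour the regions of the oriented resolution in checkerboard fashion, and label each circle by $x_\circ$ or $x_\bullet$ according to the colour on its left. The two colourings give two chains $\beta(D)$ and $\ob(D)$, of bi-degree $(0,sl(D))$. They are cycles, because circles sharing a crossing have different labels. For a closed braid these are the $\beta$-invariants. We shall use the following facts.

\begin{enumerate}[(F1)]
\item The maps induced by braid relations, conjugations, and positive stabilizations and destabilizations preserve $[\beta]$ and $[\ob]$. If $\Phi$ is induced by a negative stabilization from $B$ to $B'$, then $U\Phi_*[\beta(B)]=\pm[\beta(B')]$, and the same holds for $\ob$ (\cite{Collari}).
\item For a knot $\kappa$, the quotient of $H_{BN}(\kappa,\F[U])$ by its torsion is free on two generators, of bi-degrees $(0,s(\kappa,\F)\pm1)$. The classes $[\beta]$ and $[\ob]$ are linearly independent in this quotient (\cite{Kh06, MTV, Collari}). Both $c$-invariants are at most $k_\F$ (\cite{Collari2}).
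\item The invariant $s(\cdot,\F)$ is additive under connected sums, and takes the value $-2j$ on the torus knot $T(2,-2j-1)$, for $j\geq0$. If two knots are joined by a cobordism made of $r$ oriented saddles, then their $s$-invariants differ by at most $r$ (\cite{Rasmussen, MTV}).
\end{enumerate}

\subsection{The cycle $\gamma$}

Let $D$ be a diagram with a base point. Multiplication on the circle through the base point makes $C_{BN}(D)$ a complex of $A$-modules. For such a diagram we name the two cycles so that this circle is labelled $x_\circ$ in $\beta(D)$; all our results are symmetric in $\beta$ and $\ob$. Since the two cycles agree modulo $U$, we can define
\[ \gamma(D)=\frac{\beta(D)-\ob(D)}{U}. \]
This is a cycle of bi-degree $(0,sl(D)+2)$. Its filtered version was considered in \cite{LNS}.

\begin{lemma}\label{lem:gamma}
We have $\beta(D)=X\gamma(D)$ and $\ob(D)=(X-U)\gamma(D)$. Moreover, if $D\#D'$ is the connected sum at the base points, then
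\[ \gamma(D\#D')=\gamma(D)\otimes\gamma(D')\ \in\ C_{BN}(D)\otimes_A C_{BN}(D')=C_{BN}(D\#D'). \]
\end{lemma}
\begin{proof}
The first statement follows from $X\beta=U\beta$ and $X\ob=0$. By \eqref{eq:labels} we have
\[ \big(\beta(D)-\ob(D)\big)\otimes\big(\beta(D')-\ob(D')\big)=U\beta(D\#D')-U\ob(D\#D'). \]
The chain groups are free over $\Z[U]$, so we may divide by $U^2$.
\end{proof}

\section{Marked tangle complexes}\label{sec:tangles}

The aim of this section is to carry out the local computations behind Theorem \ref{thm:main}. First, we introduce a device to keep track of $\gamma$ in complexes of four-ended tangles. Then, we simplify the complexes we need, and we describe four maps between them. The framework is Bar-Natan's (\cite{BN, BN2}). The choice of the maps was guided by the description of such complexes as curves, due to Kotelskiy, Watson and Zibrowius (\cite{KWZ}), but that theory is not used in the proofs. Quantum gradings are ignored in this section.

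\subsection{Definitions}

We work in the additive category of crossingless four-ended tangles and dotted cobordisms, modulo the local relations of $A$ (\cite{BN}). Denote by $I$ the pair of vertical arcs, and by $E$ the pair of horizontal arcs. A dot on the left, right, top or bottom arc is denoted by $X_l$, $X_r$, $X_t$ or $X_b$, and a dot on a closed circle by $X_c$. The birth and the death of a circle are denoted by $\iota$ and $\epsilon$. Recall that $\iota$ and $X_c\iota$ identify $E\sqcup\bigcirc$ with $E\oplus E$. The algebra $A$ acts on all objects by a dot at the upper left endpoint, and this action commutes with all morphisms.

Let $S$ denote both saddles $I\to E$ and $E\to I$. Set $\delta=X_l-X_r$ on $I$, and $\delta=X_t-X_b$ on $E$. By neck cutting, $S^2$ is $X_l+X_r-U$ on $I$, and $X_t+X_b-U$ on $E$. Hence, on both objects,
\begin{equation}\label{eq:relations}
S\delta=\delta S=0,\qquad S^2+\delta=G .
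\end{equation}
Each morphism $I\to E$ is an $A$-multiple of $S$.

Given two complexes $C$ and $C'$, we denote by $C\otimes C'$ the complex obtained by stacking $C$ on top of $C'$, and by $C\,|\,C'$ the one obtained by placing $C$ to the left of $C'$. In both cases we use the Koszul sign rule. The braid closure $\widehat{C}$ is a complex of $A$-modules; for example, $\widehat{I}=A\otimes A$. These operations preserve homotopy equivalences, and agree with the corresponding operations on tangle diagrams (\cite{BN}).

We name the summands of a complex by letters, and write $xy$ for the summand $x\otimes y$. The expression $x\mapsto f\,y+f'\,y'$ means that the components of a map out of $x$ are $f:x\to y$ and $f':x\to y'$. Identity morphisms are omitted, and summands which are not listed are sent to zero.

\begin{definition}
A morphism is \emph{negligible} if it factors through a direct sum of copies of $E$. A \emph{marked complex} is a bounded complex $C$, together with a morphism $u:I\to C^0$ such that $du$ is negligible. A chain map $f:(C,u)\to(C',u')$ is \emph{marked} if $fu-u'$ is negligible. Finally, we set
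\[ \gamma(C)=\widehat{u}\,(X_r-X_l)\in\widehat{C}^{\,0},\qquad\text{where}\quad X_r-X_l=1\otimes X-X\otimes 1\in\widehat{I}. \]
\end{definition}

\begin{lemma}\label{lem:marked}
The chain $\gamma(C)$ is a cycle, and the closure of a marked map $C\to C'$ sends $\gamma(C)$ to $\gamma(C')$. The stacking of two marked complexes is marked by $u\otimes u'$, and the stacking of two marked maps is a marked map.
\end{lemma}
\begin{proof}
A negligible morphism out of $I$ factors through $S$, so its closure kills $X_r-X_l$. This proves the first statement. If $f$ and $g$ are morphisms out of $I$, and $f$ is negligible, then $f\otimes g=(id\otimes g)\circ(f\otimes id_I)$ is negligible, and so is $g\otimes f$. The second statement follows by bilinearity.
\end{proof}

\subsection{Examples}

The complexes of the positive crossing $\sigma$ and of the negative crossing $\sigma^{-1}$ are
\[ P=\big[\,p_0\xrightarrow{\ S\ }p_1\,\big]\quad\text{and}\quad N=\big[\,n_1\xrightarrow{\ S\ }n_0\,\big], \]
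where $p_0=n_0=I$ lie in degree $0$, and $p_1=n_1=E$. They are marked by the inclusions of $p_0$ and $n_0$. The usual homotopy equivalences between $I$ and $N\otimes P$, associated to the second Reidemeister move, are
\begin{equation}\label{eq:R2}
I\mapsto n_0p_0-\iota S\;n_1p_1\qquad\text{and}\qquad n_0p_0\mapsto I,\quad n_1p_1\mapsto S\epsilon\;I .
\end{equation}
Both are marked. Next, consider the complexes
\[ N_3=\big[\,y_3\xrightarrow{\ S^2\ }y_2\xrightarrow{\ \delta\ }y_1\xrightarrow{\ S\ }y_0\,\big],\qquad
W=\big[\,w_2\xrightarrow{\ S\ }w_1\xrightarrow{\ \delta\ }w_0\,\big], \]
where $y_j$ and $w_j$ lie in degree $-j$, and
\[ y_0=w_0=w_1=I,\qquad y_1=y_2=y_3=w_2=E. \]
Let $N_k\subseteq N_3$ be the subcomplex spanned by $y_0,\dots,y_k$, so that $N_1=N$. We mark $N_k$ by $y_0$, and $W$ by $w_0$. The following simplification goes back to \cite{Kh00}; we need the explicit maps.

\begin{lemma}\label{lem:twists}
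For $k=1,2$ there is a marked homotopy equivalence $N_{k+1}\to N_k\otimes N$, given by $y_j\mapsto y_jn_0$ for $j\leq k$, and by
\[ y_2\mapsto (X_c-X_t)\iota\;y_1n_1\ \ \text{if }k=1,\qquad y_3\mapsto (X_c+X_t-U)\iota\;y_2n_1\ \ \text{if }k=2. \]
\end{lemma}
\begin{proof}
The differential of $y_1n_1$ merges the circle with the top arc and, with sign $-1$, with the bottom arc. On $(X_c-X_t)\iota$ these two components give $0$ and $\delta$. The differential of $y_2n_1$ has components $X_t-X_c$ and the merge with the bottom arc. On $(X_c+X_t-U)\iota$ they give $0$ and $S^2$. Thus we have marked chain maps, which are split injective in each degree. Their cokernels are
\[ E\xrightarrow{\ id\ }E\qquad\text{and}\qquad E\xrightarrow{\ (X_t-X_c)\iota\ }E\sqcup\bigcirc\longrightarrow E, \]
where the last arrow is the merge with the top arc. Both are contractible.
\end{proof}

Now, let $T$ be the four-ended tangle obtained from $\sigma_2\sigma_1^{-3}\sigma_2$ by closing the third strand to the right. It consists of the vertical twist $\sigma^{-3}$, placed to the left of a clasp formed by the two letters $\sigma_2$. The four resolutions of the clasp are $E\sqcup\bigcirc$ (the oriented one), $E$, $E$ and $I$, and its complex is $N\otimes N$ shifted so as to start in degree $0$. By Lemma \ref{lem:twists}, the complex $[\![T]\!]$ of $T$ receives a homotopy equivalence from
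\[ M=N_3\;\big|\;\big[\,z_0\xrightarrow{\ \delta\ }z_1\xrightarrow{\ S\ }z_2\,\big], \]
where $z_i$ lies in degree $i$, $z_0=z_1=E$ and $z_2=I$. Write
\[ a_j=y_j\,|\,z_0,\qquad b_j=y_j\,|\,z_1,\qquad h_j=y_j\,|\,z_2, \]
which lie in degrees $-j$, $1-j$ and $2-j$. For $j\geq1$ we have $a_j=b_j=E$ and $h_j=I$, while $a_0=b_0=I$ and $h_0=I\sqcup\bigcirc$. The differential of $M$ is the following:
\begin{equation}\label{eq:M}
\vcenter{\xymatrix@C=3em{
a_3\ar[r]^{S^2}\ar[d]_{-\delta} & a_2\ar[r]^{\delta}\ar[d]_{\delta} & a_1\ar[r]^{S}\ar[d]_{-\delta} & a_0\ar[d]^{0}\\
b_3\ar[r]^{S^2}\ar[d]_{-S} & b_2\ar[r]^{\delta}\ar[d]_{S} & b_1\ar[r]^{S}\ar[d]_{-S} & b_0\ar[d]\\
h_3\ar[r]^{G} & h_2\ar[r]^{0} & h_1\ar[r] & h_0
}}
\end{equation}
To see this, notice that in the bottom row both arcs of $y_j=E$ become part of the left arc of $I$. So, $X_t+X_b-U$ becomes $G$, and $X_t-X_b$ becomes $0$. Similarly, in the last column both arcs of $z_0$ become part of the right arc, and $\delta$ becomes $0$. The two unlabelled arrows play no role.

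We mark $M$ by $a_0$. The equivalence $M\to[\![T]\!]$ sends $a_0$ to the oriented resolution $I\sqcup\bigcirc$ of $T$, by the morphism
\begin{equation}\label{eq:markT}
(X_c-X_r)\,\iota .
\end{equation}
We take this as the marking of $[\![T]\!]$, so that the equivalence is marked.

\subsection{Four maps}

The first map is not marked. Its failure to be so is the source of the torsion in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:rho}
There is a chain map $\rho:N_2\to M$ given by
\[ y_2\mapsto a_2,\qquad y_1\mapsto a_1+b_2,\qquad y_0\mapsto a_0+h_2 . \]
\end{lemma}
\begin{proof}
From \eqref{eq:M} we read $da_2=\delta(a_1+b_2)$, $d(a_1+b_2)=S(a_0+h_2)$ and $d(a_0+h_2)=0$.
\end{proof}

\begin{lemma}\label{lem:phi}
There is a marked chain map $\varphi:M\to W\otimes N$ given by
\begin{align*}
a_3&\mapsto (X_c-X_t)\iota\;w_2n_1, & b_3&\mapsto w_2n_0, & h_3&\mapsto -w_1n_0-S\,w_0n_1,\\
a_1&\mapsto w_0n_1, & b_2&\mapsto -w_0n_1, & &\\
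a_0&\mapsto w_0n_0, & h_2&\mapsto -w_0n_0. & &
\end{align*}
\end{lemma}
\begin{proof}
In $W\otimes N$ we have
\[ d(w_2n_0)=S\,w_1n_0,\qquad d(w_1n_0)=\delta\,w_0n_0,\qquad d(w_0n_1)=S\,w_0n_0 . \]
The differential of $w_2n_1=E\sqcup\bigcirc$ merges the circle with the top arc, landing in $w_1n_1$, and with the bottom arc, landing in $w_2n_0$. Using \eqref{eq:M}, we compute
\[
\begin{array}{c|l|l}
 & d\varphi & \varphi d\\ \hline
a_3 & (X_b-X_t)\,w_2n_0 & -\delta\,w_2n_0\\
b_3 & S\,w_1n_0 & -S^2\,w_0n_1+S\,w_1n_0+S^2\,w_0n_1\\
a_2 & 0 & \delta\,w_0n_1-\delta\,w_0n_1\\
a_1 & S\,w_0n_0 & S\,w_0n_0\\
b_2 & -S\,w_0n_0 & -S\,w_0n_0\\
h_3 & -(\delta+S^2)\,w_0n_0 & -G\,w_0n_0
\end{array}
\]
and the two columns agree by \eqref{eq:relations}. All the other summands of $M$ lie in non-negative degree, where both sides vanish since $W\otimes N$ is zero in positive degrees.
\end{proof}

\begin{lemma}\label{lem:mu}
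There is a marked chain map $\mu:W\otimes W\to W$ given by $w_0w_j\mapsto w_j$ and $w_jw_0\mapsto w_j$, for $j=0,1,2$.
\end{lemma}
\begin{proof}
On the summands involving $w_0$ the statement is clear. It remains to check that $\mu d$ vanishes on the other four. We have $d(w_1w_1)=\delta\,w_0w_1-\delta\,w_1w_0$, which is killed by $\mu$. Stacking $E$ with $I$ joins the two arcs of $I$, so $id_E\otimes\delta=\delta\otimes id_E=0$. Hence, the differentials of $w_2w_1$ and $w_1w_2$ lie in $w_1w_1$. Finally, the differential of $w_2w_2$ lies in $w_1w_2\oplus w_2w_1$.
\end{proof}

\begin{lemma}\label{lem:nu}
Let $\nu:W\to N_2$ be given by $w_0\mapsto y_0$, $w_1\mapsto -S\,y_1$ and $w_2\mapsto y_2$. Then, $\nu$ preserves the markings, and $d\nu-\nu d$ is a multiple of $G$.
\end{lemma}
\begin{proof}
The map $d\nu-\nu d$ sends $w_1$ to $-(S^2+\delta)\,y_0$, and $w_2$ to $(\delta+S^2)\,y_1$. The claim follows from \eqref{eq:relations}.
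\end{proof}

\section{Transverse knots with torsion $\beta$-invariants}

In this section we prove Theorem \ref{thm:main}. The first subsection applies the maps of Section \ref{sec:tangles} to a family of knot diagrams. In the second we turn these diagrams into closed braids, and in the third we conclude by taking connected sums.

\subsection{The diagrams $D_m$}

For each odd $m\geq3$, let $D_m$ be the closure of the stacked tangle $(T\sigma)^m\sigma^2$, with base point at the upper left endpoint. The tangle $T\sigma$ exchanges its two strands and has no closed components, so $D_m$ is a knot diagram. It has writhe $2$ and $m+2$ Seifert circles. Hence $sl(D_m)=-m$.

The complex $C_{BN}(D_m)$ is the closure of the marked complex $([\![T]\!]\otimes P)^{\otimes m}\otimes P\otimes P$. By \eqref{eq:markT}, the cycle associated to this marked complex is the element
\[ (X_r-X_l)\prod_{i=1}^m(X_{c_i}-X_r) \]
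of the oriented resolution, where $c_1,\dots,c_m$ are the circles of the clasps. Its products with $X_l$ and with $X_l-U$ are
\[ X_l(X_r-U)\prod_i X_{c_i}=\beta(D_m)\qquad\text{and}\qquad (X_l-U)X_r\prod_i(X_{c_i}-U)=\ob(D_m). \]
Therefore, this cycle is $\gamma(D_m)$. It follows that $C_{BN}(D_m)$ is homotopy equivalent, over $A$, to the closure of
\[ M_m=(M\otimes P)^{\otimes m}\otimes P\otimes P, \]
and that $[\gamma(D_m)]$ corresponds to $[\gamma(M_m)]$.

Consider the ring
\[ \Lambda=A/(G)=\Z[X]/(X^2),\qquad\text{in which}\quad U=2X. \]
We regard $\Lambda$ as a complex of $A$-modules concentrated in degree $0$.

\begin{proposition}\label{prop:lambda}
There is an $A$-linear chain map $\lambda:C_{BN}(D_m)\to\Lambda$ such that $\lambda(\gamma(D_m))=1$.
\end{proposition}
\begin{proof}
It is enough to construct such a map on the closure of $M_m$. By Lemma \ref{lem:phi} and \eqref{eq:R2}, there is a marked chain map
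\[ M\otimes P\longrightarrow W\otimes N\otimes P\longrightarrow W. \]
Apply it to each of the $m$ factors, and then apply $\mu$ repeatedly. We obtain a marked chain map $M_m\to W\otimes P\otimes P$. Compose it with
\[ W\otimes P\otimes P\xrightarrow{\ \nu\otimes id\ }N_2\otimes P\otimes P\longrightarrow N\otimes N\otimes P\otimes P\longrightarrow I, \]
where the last two arrows are the marked chain maps given by Lemma \ref{lem:twists} and \eqref{eq:R2}. Since $\nu$ acts on the top factor, the element $G$ in Lemma \ref{lem:nu} acts at the base point. So, after taking closures and reducing modulo $G$, the composition is an $A$-linear chain map to $\widehat{I}/G=\Lambda\otimes A$. By Lemma \ref{lem:marked} it sends $\gamma(M_m)$ to $1\otimes X-X\otimes 1$. Finally, $id\otimes\epsilon$ sends this element to $1\in\Lambda$.
\end{proof}

\begin{proposition}\label{prop:divisible}
There is a cycle $f\in C^0_{BN}(D_m)$ such that $G[\gamma(D_m)]=G^2[f]$.
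\end{proposition}
\begin{proof}
Set $C=(N_2\otimes P)^{\otimes m}\otimes P\otimes P$. First, we claim that $[\gamma(C)]$ is divisible by $G$. By Lemma \ref{lem:twists} and \eqref{eq:R2}, there is a marked homotopy equivalence from $C$ to $N^{\otimes(m-2)}$. In the closure of the latter complex all chains of degree $0$ are cycles. Since $m\geq3$, the element $\Delta(1)=X_l+X_r-U$ is a boundary. Therefore,
\[ [X_r-X_l]=[U-2X_l]=-G\,[1\otimes1], \]
and the claim follows.

Applying $\rho$ to each factor $N_2$, we get an $A$-linear chain map $\widehat{\rho}$ from the closure of $C$ to the closure of $M_m$. Given $v=(v_1,\dots,v_m)\in\{a_0,h_2,h_3\}^m$, the summand $(v_1p_0)\cdots(v_mp_0)p_0p_0$ of $M_m$ is a copy of $I$. Denote by $\gamma_v$ the element $X_r-X_l$ of its closure. By Lemma \ref{lem:rho},
\[ \widehat{\rho}\,(\gamma(C))=\sum_{v\in\{a_0,h_2\}^m}\gamma_v . \]
The term with $v=(a_0,\dots,a_0)$ is $\gamma(M_m)$. For any other term, let $v'$ be obtained from $v$ by changing one entry $h_2$ into $h_3$. In \eqref{eq:M} we have $da_0=0$, $dh_2=0$ and $dh_3=G\,h_2$, while the saddles $p_0\to p_1$ kill $X_r-X_l$. Hence $d\gamma_{v'}=\pm G\gamma_v$. It follows that
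\[ G[\gamma(M_m)]=G\,\widehat{\rho}_*[\gamma(C)], \]
and the right-hand side is divisible by $G^2$.
\end{proof}

\begin{corollary}\label{cor:s}
Over every field, the knot represented by $D_m$ has $s=3-m=sl(D_m)+3$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:gamma} and Proposition \ref{prop:divisible}, we have
\[ [\beta(D_m)]+[\ob(D_m)]=G[\gamma(D_m)]=U^2[f]. \]
By (F2), the left-hand side is non-torsion over $\F[U]$, and it has quantum degree $-m$. So, the homogeneous component of $[f]$ of degree $4-m$ is non-torsion, and $4-m\leq s+1$.

For the opposite inequality, perform the oriented resolution of one crossing in each clasp. These $m$ saddles turn $D_m$ into a diagram of $T(2,2-2m)$, and one more saddle gives $T(2,1-2m)$. By (F3) we obtain $s\leq(2-2m)+(m+1)=3-m$.
\end{proof}

\subsection{From diagrams to braids}

A \emph{Vogel move} is a second Reidemeister move which creates two crossings between oppositely oriented arcs, belonging to distinct Seifert circles. It merges the two circles and creates a new small one, so it preserves both the writhe and the number of Seifert circles. Each connected oriented diagram can be turned into a closed braid by Vogel moves and isotopies of $\mathbb{S}^2$ (\cite{Yamada, Vogel}). The next lemma is a variant of a special case of \cite[Proposition 2.13]{Sano}.

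\begin{lemma}\label{lem:vogel}
If $D'$ is obtained from $D$ by a Vogel move away from the base point, then there is an $A$-linear homotopy equivalence $C_{BN}(D)\to C_{BN}(D')$ which sends $[\gamma(D)]$ to $[\gamma(D')]$.
\end{lemma}
\begin{proof}
Up to rotating the picture, the move replaces $I$ with $N\otimes P$. Let $\Psi$ be the equivalence given by \eqref{eq:R2}. The oriented resolution of $D'$ lies in the summand $n_1p_1$. The two Seifert circles involved in the move have the same label $x\in\{x_\circ,x_\bullet\}$ in $\beta(D)$; denote by $\overline{x}$ the other label.

Let $D''$ be the oriented diagram obtained from $D$ by replacing $I$ with $E$, and let $y$ be the cycle $\beta(D'')$, placed in the summand $n_1p_0$. Recording in the summand $n_1p_1$ only the labels of the merged circle and of the small circle, we have
\[ dy=\beta(D)\;n_0p_0-(x\otimes x)\;n_1p_1,\qquad \Psi(\beta(D))=\beta(D)\;n_0p_0-(x^2\otimes1)\;n_1p_1 . \]
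By \eqref{eq:labels}, $x\otimes x-x^2\otimes 1=x\otimes\overline{x}$. Hence $\Psi(\beta(D))=\beta(D')+dy$. In the same way $\Psi(\ob(D))=\ob(D')+d\overline{y}$, where $\overline{y}=\ob(D'')$. Since $y-\overline{y}$ is divisible by $U$, it suffices to subtract the two identities and divide by $U$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D$ be the connected sum of $n$ copies of $D_3$ at the base point. This diagram has writhe $2n$ and $4n+1$ Seifert circles. By Corollary \ref{cor:s} and (F3), it represents a knot $\kappa_n$ with $s(\kappa_n,\F)=0$ for each $\F$.

By Lemma \ref{lem:gamma} we have $\gamma(D)=\gamma(D_3)^{\otimes n}$. The $n$-th tensor power over $A$ of the map in Proposition \ref{prop:lambda} is a chain map $C_{BN}(D)\to\Lambda$, which sends $\gamma(D)$ to $1$. Applying Proposition \ref{prop:divisible} to one factor at a time, we find that $G[\gamma(D)]=G^{n+1}[f^{\otimes n}]$.

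Turn $D$ into the closure of a braid $B_n$ by Vogel moves. Then, $B_n$ has $4n+1$ strands and $sl(B_n)=-2n-1$. Write $\beta$, $\ob$ and $\gamma$ for the cycles of its closure. By Lemma \ref{lem:vogel}, there are an $A$-linear chain map $\lambda:C_{BN}(\widehat{B}_n)\to\Lambda$ and a class $\xi\in H^0_{BN}(\widehat{B}_n)$ such that
\begin{equation}\label{eq:final}
\lambda(\gamma)=1\qquad\text{and}\qquad G[\gamma]=G^{n+1}\xi .
\end{equation}
By Lemma \ref{lem:gamma}, the first identity gives
\begin{equation}\label{eq:lower}
\lambda(\beta)=X,\qquad\lambda(\ob)=X-U=-X .
\end{equation}
Since $G^2=U^2$ and $n\geq1$, the second identity shows that
\begin{equation}\label{eq:upper}
2[\beta]=(G+U)[\gamma]\quad\text{and}\quad 2[\ob]=(G-U)[\gamma]\quad\text{are divisible by }U .
\end{equation}
All these statements persist after tensoring the complexes with a field.

(1) If $[\psi(B_n)]$ were zero over $\Z$, then $\beta$ would be a boundary modulo $U$, and $\lambda(\beta)$ would lie in $U\Lambda\subseteq2\Lambda$. This contradicts \eqref{eq:lower}. On the other hand, $2[\psi(B_n)]=0$ by \eqref{eq:upper}. The reduced Khovanov complex over $\F$ is $C_{BN}(\widehat{B}_n)\otimes_A\F$, where $X$ and $U$ act as zero on $\F$. Since $X\gamma=\beta$, the reduced Plamenevskaya cycle is the image of $\gamma$. The map $\lambda$ induces a chain map from the reduced complex to $\F$, which takes the value $1$ on this cycle. So, its class is non-zero.

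(2) In $\Lambda\otimes\F=\F[X]/(X^2)$ we have $X\neq0$ and $U^2=0$. By \eqref{eq:lower}, neither $[\beta]$ nor $[\ob]$ is divisible by $U^2$. If $char(\F)=2$, then $U=0$ in $\Lambda\otimes\F$, and neither class is divisible by $U$. If $char(\F)\neq2$, then both classes are divisible by $U$, by \eqref{eq:upper}.

(3) By (F1), the $c$-invariants of the negative stabilization are the $U$-divisibilities of $U[\beta]$ and $U[\ob]$. From \eqref{eq:final} we obtain
\[ U[\beta]=x_\circ G[\gamma]=U^{n+1}x_\circ\xi,\qquad U[\ob]=-x_\bullet G[\gamma]=\pm U^{n+1}x_\bullet\xi . \]
Thus both invariants are at least $n+1$. Since the stabilization has $k_\F=n+1$, equality holds by (F2).

It remains to identify $B_1$. Draw the closure of the word in the statement so that the fifth strand is innermost. Its Seifert circle meets only the letters $\sigma_4$ and $\sigma_4^{-1}$, and bounds a bigon. Removing this bigon is the inverse of a Vogel move, and closes off the fourth strand of the sub-word between the two letters. Now each of the two pairs $\sigma_3$, $\sigma_3^{-1}$ bounds a bigon, which is removed in the same way. In the resulting diagram each of the three copies of $\tau$ has its own third strand closed off, and so it has become a copy of $T\sigma$. This diagram is $D_3$.
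\end{proof}

\begin{remark}
The same argument applies to $D_m$ for each odd $m\geq3$. It gives a braid on $m+2$ strands with $sl=-m$ and $s=3-m$, whose Plamenevskaya invariant has order two.
\end{remark}

\section{Non-effectiveness below the Thurston--Bennequin number}

In this last section we prove Theorem \ref{thm:tb}. As in the criteria of \cite{LNS} and \cite{Collari}, the point is to exclude torsion by the vanishing of a Khovanov homology group. Here the vanishing comes from Ng's bound (\cite{Ng}), which states that
\[ H_{Kh}^{i,j}(L,\Z)=0\qquad\text{whenever}\quad j-i<\tb(L). \]
By the universal coefficient theorem, the same holds over every field.

\begin{lemma}\label{lem:torsionfree}
If $j\leq\tb(L)$, then $H^{0,j}_{BN}(L,\F[U])$ contains no non-zero torsion class.
\end{lemma}
\begin{proof}
Since $C_{Kh}=C_{BN}/U$, there is an exact sequence
\[ H_{Kh}^{-1,j-2}(L,\F)\longrightarrow H^{0,j}_{BN}(L,\F[U])\xrightarrow{\ U\ }H^{0,j-2}_{BN}(L,\F[U]). \]
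The first group vanishes, because $(j-2)-(-1)<\tb(L)$. So $U$ is injective on $H^{0,j}_{BN}(L,\F[U])$ for each $j\leq\tb(L)$, and hence so are all its powers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tb}]
Let $\Phi$ be the map induced by a sequence of Markov moves from $B$ to $B'$. Since $sl(B)=sl(B')$, the sequence contains the same number $r$ of negative stabilizations and of negative destabilizations. By (F1), we have
\[ U^r\,\Phi_*[\beta(B)]=\pm\,U^r[\beta(B')]. \]
Both $\Phi_*[\beta(B)]$ and $[\beta(B')]$ have bi-degree $(0,sl(B))$. Lemma \ref{lem:torsionfree} implies that they are equal up to sign.

Now suppose that $L$ is a knot, and set $k=k_\F(B)$. By (F2), modulo torsion each homogeneous class of quantum degree $s(L,\F)-1-2k$ is divisible by $U^k$. Thus $[\beta(B)]=U^k\xi+\eta$, where $\eta$ is a torsion class of bi-degree $(0,sl(B))$. Lemma \ref{lem:torsionfree} gives $\eta=0$, so $c_\F(B)\geq k$, and equality follows from (F2). The argument for $\ob$ is identical.
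\end{proof}

\end{document}
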